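# Variable minimization for streaming string transducers is undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** Streaming string transducers were introduced by Alur and Černý as a deterministic one-way model for the MSO-definable string transformations. Their only unbounded memory is a finite set of string variables. The variable (or register) minimization problem asks how many variables a given transformation requires. It has been solved for several restricted models, but not for transducers that can concatenate their variables. In this paper we show that it is undecidable. For every fixed $k\ge 23$, no algorithm decides whether a copyless transducer with $k+1$ variables is equivalent to a copyless transducer with $k$ variables. For $k\ge30$ the same holds for 1-bounded, bounded-copy and unrestricted transducers. These results hold already for first-order definable transformations with a one-letter output alphabet. Moreover, the number of states needed to save one variable has no computable bound. Our main tool is the transition monoid of Filiot, Krishna and Trivedi, whose flow matrices we use to follow the growth rates of variables along a run.

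## 1 Introduction

Regular string transformations, like regular languages, can be described both by logic and by machines. Engelfriet and Hoogeboom [15] proved that the transformations definable in monadic second-order logic (MSO) are those computed by deterministic two-way transducers. Alur and Černý [2, 3] gave an equivalent one-way model, the copyless *streaming string transducers* (SSTs). Filiot, Krishna and Trivedi [16] then associated with each SST a transition monoid, which records how states evolve and how often each variable flows into each other variable. They used it to characterize the first-order (FO) definable transformations.

An SST is a deterministic finite automaton equipped with string variables. At each step it assigns to every variable a concatenation of variables and output letters. It never tests its variables. The number of variables is a basic measure of the complexity of a transformation, and it leads to the *variable minimization problem*: given an SST and a number $k$, is there an equivalent SST with $k$ variables? The new transducer may have any number of states. This problem, also called register minimization, has motivated a line of work on restricted models [6, 7, 9, 12, 13, 21]. We show that the general problem is undecidable.

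### 1.1 Saving a variable

Over a one-letter output alphabet, variables hold natural numbers that can be added but not subtracted. States can sometimes replace variables. If two quantities always stay within a bounded distance, one variable can hold their common part while the state holds the rest.

The number of variables needed can also depend on earlier decisions. Suppose a transducer reads a string over five letters, which occur $n_1,\dots,n_5$ times, and must be ready to output any of
$$U_0=n_1+n_2,\qquad U_1=n_1+n_3,\qquad S=n_1+n_2+n_3+n_4,\qquad W=n_5 .$$
Four variables suffice. The transducer keeps $U_0$, $U_1$, $W$, and one of $V_0=S-U_0$ and $V_1=S-U_1$. Suppose it then reads a bit $b$, after which only $U_b+W$ and $S+W$ can be requested. If it has kept $V_b$, it can continue with the two variables $U_b+W$ and $V_b$. If it has kept $V_{1-b}$ and may not copy, it needs three.

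We repeat this situation indefinitely, with no variable to spare. An adversary who supplies the input must always play the bit for which the transducer is not prepared, because one freed variable would let the transducer prepare for both bits from then on. In effect, *the transducer dictates the bits of its own input*. We read these bits as a run of a counter machine. Whenever the run is incorrect, the adversary can increase the distance between two quantities that have to share a variable. The transducer can then succeed only by dictating a halting run.

### 1.2 Main results

We prove that it is undecidable whether a copyless SST with $k+1$ variables has an equivalent copyless SST with $k$ variables, for every fixed $k\geq 23$. For $k\ge30$ we prove the same for every class of SSTs that contains the aperiodic 1-bounded SSTs of [16]. This covers the bounded-copy SSTs of [5] and the unrestricted SSTs of [17]. The hard instances are FO-definable and have unary output, and they can be taken to be total functions on binary strings.

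We derive two consequences. No computable function bounds the number of states needed to remove one variable. Also, register minimization is undecidable for affine cost register automata [4] over $\mathbb N$ and over $\mathbb Q_{\ge0}$, although it is decidable over the field $\mathbb Q$ [8].

### 1.3 Related work

Muscholl and Puppis [20] survey decision problems for string transducers. Alur and Raghothaman [6] minimized the registers of automata with updates $X:=Y+c$. Daviaud, Reynier and Talbot [13] solved the problem for SSTs that only append words to variables; see also [9, 12]. Baschenis, Gauwin, Muscholl and Puppis [7] treated nondeterministic concatenation-free SSTs. Reynier and Villevalois [21] studied transducers that extend a single word at both ends. None of these models can concatenate two variables in an update. Benalioua, Lhote and Reynier [8] allow sums of registers, but work over a field, where subtraction is available. Bianchini and Puppis [10] give criteria for the existence of streaming transducers that are minimal in an algebraic sense.

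The closest negative result is due to Almagor, Arbel and Sheinvald [1], who proved that register minimization is undecidable for min-plus cost register automata with seven registers. That model can take minima, and its equivalence problem is already undecidable [18]. Our transducers only add, and equivalence of SSTs is decidable even with unrestricted copying [3, 17].

We take flow matrices and useful variables from [16]. There they serve to define the output of an SST in first-order logic, while here they give lower bounds on every SST that computes a given function. Two other ingredients are classical. Our linear forms are built from the standard example of a matrix of rank three and nonnegative rank four [11]. Letting an adversary challenge the tests of a counter machine is a familiar technique in quantitative games [14]. The new step is to obtain such a game from a bound on the number of variables.

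We have not optimized the constants 23 and 30. Our results leave open smaller fixed values of $k$, and minimization for nondeterministic SSTs.

## 2 Preliminaries

### 2.1 Strings and cones

We write $|s|$ for the length of a string $s$, and $|s|_a$ for the number of occurrences of the letter $a$ in $s$. Strings over a one-letter alphabet are identified with natural numbers. The *cone* of a finite family of real vectors is the set of its linear combinations with nonnegative coefficients.

### 2.2 Streaming string transducers

**Definition 1.** A (deterministic) *streaming string transducer* is a tuple $T=(\Sigma,\Gamma,Q,q_0,Q_f,\delta,\mathcal X,\rho,F)$ where:

- $\Sigma$ and $\Gamma$ are the input and output alphabets;
- $(Q,q_0,Q_f,\delta)$ is a complete deterministic finite automaton over $\Sigma$;
- $\mathcal X$ is a finite set of variables;
- $\rho(q,a):\mathcal X\to(\mathcal X\cup\Gamma)^*$ is an update, for each $q\in Q$ and $a\in\Sigma$;
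- $F:Q_f\to(\mathcal X\cup\Gamma)^*$ is the output function.

All variables start empty. On reading $a$ in state $q$, every variable $X$ simultaneously receives the value of $\rho(q,a)(X)$. If the input $s$ leads to a state $q\in Q_f$, then $T(s)$ is the value of $F(q)$. Otherwise $T(s)$ is undefined. Two SSTs are *equivalent* if they compute the same partial function.

An SST is *copyless* if, in every update, each variable occurs at most once in all right-hand sides together. Conventions on $F$ vary in the literature, and they do not affect our results. Our lower bound allows any $F$, while the transducers we construct output a single variable.

### 2.3 Variable flow and the transition monoid

We write $q\cdot s$ for the state reached from $q$ on $s$, and put $q_u=q_0\cdot u$. Composing the updates along the run from $q$ on $s$ gives a substitution $\sigma_{q,s}$, which expresses the new values of the variables in terms of the old ones. The *flow matrix* $M_{q,s}$ is defined by
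$$M_{q,s}[X,Y]=\text{the number of occurrences of $X$ in }\sigma_{q,s}(Y).$$
If $T$ is copyless, then every row of $M_{q,s}$ has sum at most $1$.

Following [16], let $M_s$ be the matrix indexed by $Q\times\mathcal X$ whose entry at $((q,X),(q',Y))$ is $M_{q,s}[X,Y]$ if $q'=q\cdot s$, and $\bot$ otherwise. These matrices form the *transition monoid* of $T$. The transducer is *bounded-copy* if this monoid is finite, and *1-bounded* if all entries lie in $\{\bot,0,1\}$. It is *aperiodic* if there is an $n$ such that $M_{s^n}=M_{s^{n+1}}$ for all $s$. The main theorem of [16] states that the aperiodic 1-bounded SSTs compute exactly the FO-definable transformations.

Let $x(u)$ be the row vector of the lengths of the variables after reading $u$. When $q\cdot v\in Q_f$, consider the string $\sigma_{q,v}(F(q\cdot v))$. Let $\lambda_{q,v}$ be the column vector that counts the occurrences of each variable in it, and let $\mu_{q,v}$ be its number of output letters. Whenever the terms are defined, we have
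$$|T(uv)|=x(u)\,\lambda_{q_u,v}+\mu_{q_u,v},\qquad \lambda_{q,sv}=M_{q,s}\,\lambda_{q\cdot s,v},\qquad M_{q,st}=M_{q,s}M_{q\cdot s,t}. \tag{1}$$

### 2.4 Equality machines

We use counter machines whose counters never decrease, and whose only tests are assertions of equality.

**Definition 2.** An *equality machine* is a tuple $E=(P,p_0,p_f,\tau,\mathrm{Eq})$ where:

- $P$ is a finite set of locations, with initial location $p_0$ and final location $p_f$;
- $\tau:P\times\{0,1\}\to P\times\mathbb N^3$ is the transition function;
- $\mathrm{Eq}(p)$ is a symmetric set of pairs of distinct elements of $\{0,1,2\}$, for each $p\in P$.

We require that $\mathrm{Eq}(p_f)=\emptyset$ and $\tau(p_f,b)=(p_f,\mathbf 0)$ for both bits $b$. We also require that $\eta_0\ge1$ whenever $\tau(p,b)=(p',\eta)$ and $p\ne p_f$.

A *configuration* is a pair $(p,c)$ with $c=(c_0,c_1,c_2)\in\mathbb N^3$. If $\tau(p,b)=(p',\eta)$, its *$b$-successor* is $(p',c+\eta)$. A configuration is *faithful* if $c_i=c_j$ for all $(i,j)\in\mathrm{Eq}(p)$. A *run* is a sequence of successive configurations starting from $(p_0,\mathbf 0)$. A *halting run* is a finite run that ends in location $p_f$ and contains only faithful configurations.

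**Proposition 3.** *From a two-counter Minsky machine one can compute an equality machine that has a halting run iff the Minsky machine halts from zero counters.*

The proof is a standard encoding and is given in Appendix A. It follows that the existence of a halting run is undecidable [19].

## 3 Variable Minimization

We now define the transformation used in the reduction. It depends on an equality machine $E$, a parameter $\nu\in\{1,2\}$, and an integer $k\ge7\nu+16$. We use $\nu=1$ for copyless SSTs and $\nu=2$ for the other classes. Put $h=k-(7\nu+16)$.

### 3.1 Forms

Let $D=\{d_1,d_2,d_3,d_4,w_1,\dots,w_\nu\}$ be a set of *data letters*. A *form* is a vector $\varphi\in\mathbb R_{\ge0}^D$. Its value on a string $B$ is $\varphi(B)=\sum_{a\in D}\varphi(a)\,|B|_a$.

Let $W_i$ be the form that is $1$ on $w_i$ and $0$ elsewhere. The following five forms vanish on all the letters $w_i$.

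| | $d_1$ | $d_2$ | $d_3$ | $d_4$ |
|---|---|---|---|---|
| $U_0$ | 1 | 1 | 0 | 0 |
| $V_0$ | 0 | 0 | 1 | 1 |
| $U_1$ | 1 | 0 | 1 | 0 |
| $V_1$ | 0 | 1 | 0 | 1 |
| $S$ | 1 | 1 | 1 | 1 |

Thus $S=U_0+V_0=U_1+V_1$. We define
$$\begin{aligned}
\Phi&=\{U_0,U_1,S,W_1,\dots,W_\nu\},\\
\Phi_\#&=\{U_0,S,W_1,\dots,W_\nu\},\\
\Phi_b&=\{U_b+W_i,\ S+W_i\ :\ 1\le i\le\nu\}\qquad\text{for } b\in\{0,1\}.
\end{aligned}$$
The sets $\Phi$ and $\Phi_\#$ are linearly independent, of sizes $\nu+3$ and $\nu+2$.

### 3.2 The transformation of an equality machine

The input alphabet consists of plain letters, separators and queries.

**Plain letters and separators.** The *plain letters* are the data letters, a letter $z$, and padding letters $e_1,\dots,e_h$. The *separators* are the letter $\#$ and the moves.

A *move* is a triple $(p,b,\chi)$ where $\tau(p,b)=(p',\eta)$ and $\chi\in\mathrm{Eq}(p')\cup\{\mathsf{none}\}$. It is a *challenge* if $\chi\neq\mathsf{none}$. Its *source* is $p$. Its *target* is $p_0$ if it is a challenge, and $p'$ otherwise.

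**Histories.** A *history* is a string
$$u=B_1t_1B_2t_2\cdots t_{n-1}B_n\qquad(n\ge1)$$
such that:

- each *block* $B_i$ is a possibly empty string of plain letters;
- $t_i=\#$ for $i\le6$, and $t_i$ is a move for $i>6$;
- the first move has source $p_0$, and the source of every later move is the target of the previous move.

The block $B_{n-j}$ has *age* $j$. The block $B_n$ is *open* and the others are *closed*. The *type* of a closed block $B_i$ is $\#$ if $t_i=\#$, and is the bit of $t_i$ otherwise.

A history determines a configuration $(p,c)$ of $E$ and two numbers $y_+$ and $y_-$, called the *accounts*. Initially the configuration is $(p_0,\mathbf 0)$ and both accounts are $0$. The letter $z$ adds $1$ to both accounts. A move $(p,b,\chi)$ first replaces the configuration by its $b$-successor. If $\chi=(i,j)$, it then adds $c_i$ to $y_+$, adds $c_j$ to $y_-$, and resets the configuration to $(p_0,\mathbf0)$. Other letters have no effect.

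**Queries.** The domain of our transformation $f$ consists of the histories $u$ with $n\ge7$ blocks, each followed by one query letter from the table below. The output is a natural number.

| Query | Allowed when | Output | Topic |
|---|---|---|---|
| $\langle0,\varphi\rangle$ | $\varphi\in\Phi$ | $\varphi(B_n)$ | $n$ |
| $\langle j,\varphi\rangle$, $1\le j\le6$ | $\varphi\in\Phi_t$, for $t$ the type of $B_{n-j}$ | $\varphi(B_{n-j})$ | $n-j$ |
| $\langle+\rangle$ | always | $y_+$ | $z$ |
| $\langle-\rangle$ | always | $y_-$ | $z$ |
| $\langle\mathsf{clock}\rangle$ | always | $y_++c_0$ | $z$ |
| $\langle e_i\rangle$, $1\le i\le h$ | always | $\lvert u\rvert_{e_i}$ | $e_i$ |

The last column assigns a *topic* to every string of $\mathrm{dom}(f)$. A topic is either a block number or one of the letters $z,e_1,\dots,e_h$.

### 3.3 Undecidability

For a class $\mathcal C$ of SSTs and a fixed $k$, the problem $\mathrm{Min}(\mathcal C,k)$ is the following. Given an SST in $\mathcal C$ with $k+1$ variables, is there an equivalent SST in $\mathcal C$ with at most $k$ variables?

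**Theorem 4.** *The problem $\mathrm{Min}(\mathcal C,k)$ is undecidable in each of the following cases:*

1. *$k\ge23$, and $\mathcal C$ is a class of copyless SSTs that contains all aperiodic copyless SSTs;*
2. *$k\ge30$, and $\mathcal C$ is any class of SSTs that contains all aperiodic 1-bounded SSTs.*

*This holds even if the given SST is aperiodic and 1-bounded and has unary output.*

*Proof.* Take $\nu=1$ in the first case and $\nu=2$ in the second. By Lemma 8 (Section 4), we can compute from $E$ an SST $T_E\in\mathcal C$ of the stated kind that computes $f$ with $k+1$ variables. By the same lemma, $T_E$ is a positive instance if $E$ has a halting run. The converse follows from Lemma 9 (Section 5). We conclude by Proposition 3. ∎

Since equivalence of SSTs is decidable [17], the positive instances are recursively enumerable whenever $\mathcal C$ is decidable. In that case the problem is $\Sigma^0_1$-complete.

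**Corollary 5.** *In both cases of Theorem 4, there is no computable function $g$ such that every positive instance $T$ has an equivalent SST in $\mathcal C$ with at most $k$ variables and at most $g(|T|)$ states.*

*Proof.* Suppose $g$ exists. By Lemmas 8 and 9, if $E$ has a halting run then it has one with fewer than $g(|T_E|)$ steps. Halting would then be decidable. ∎

An *affine cost register automaton* over a semiring $\mathbb K$ is a deterministic finite automaton with registers holding elements of $\mathbb K$. Its updates and outputs are affine expressions with coefficients in $\mathbb K$.

**Corollary 6.** *Let $\mathbb K$ be $\mathbb N$ or $\mathbb Q_{\ge0}$, and let $k\ge30$. It is undecidable whether an affine cost register automaton over $\mathbb K$ with $k+1$ registers is equivalent to one with $k$ registers.*

*Proof.* SSTs with unary output are such automata, so Lemma 8 applies. For $\nu=2$, the proof of Lemma 9 uses only the finiteness of the state set, the identities (1), and the nonnegativity of their terms. These hold for affine cost register automata over $\mathbb K$, with $M_{q,s}$ the linear part of the composed update. ∎

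**Corollary 7.** *Theorem 4 remains true for total transformations over a two-letter input alphabet.*

The proof of Corollary 7 is in Appendix B.

## 4 From halting runs to SSTs with $k$ variables

This section proves the following lemma.

**Lemma 8.** *One can compute from $E$ an SST $T_E$ with $k+1$ variables that computes $f$. If $E$ has a halting run, then $f$ is also computed by an SST with $k$ variables. Both transducers are aperiodic and 1-bounded, and both are copyless if $\nu=1$.*

We describe the transducers by listing the quantities stored in each state. In each state these quantities are assigned to distinct variables. The remaining variables are set to $0$ and are not read. The number of variables is therefore the largest number of quantities stored in one state.

### 4.1 Storing blocks

The transducers store the open block and the closed blocks of age at most six. A block is stored by keeping the values of some forms on it, in one of four formats.

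| Block | Format | Forms kept | Variables |
|---|---|---|---|
| open | $b$-lean | $U_0,U_1,V_{1-b},W_1,\dots,W_\nu$ | $\nu+3$ |
| open | full | $U_0,U_1,V_0,V_1,W_1,\dots,W_\nu$ | $\nu+4$ |
| closed, type $b$ | long | $U_b,S,W_1,\dots,W_\nu$ | $\nu+2$ |
| closed, type $b$ | short | $V_b,\ U_b+W_1,\dots,U_b+W_\nu$ | $\nu+1$ |

A block of type $\#$ is stored in the long format with $b=0$. In every format, each form that can be queried is a sum of distinct forms kept.

A data letter adds constants to the variables of the open block. A separator closes the open block, discards the block whose age becomes seven, if any, and opens a new block with all values $0$. The following conversions are available when a block is closed.

- A $b$-lean block that receives type $b$ can be made long, using $S=U_{1-b}+V_{1-b}$. The same applies to a $0$-lean block that receives type $\#$.
- A $b$-lean block that receives type $1-b$ can be made short, because $V_{1-b}$ has been kept.
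- A full block can be made short for either bit.

These conversions are copyless, with one exception. When $\nu=2$, making a block of type $b$ short copies $U_b$ into $U_b+W_1$ and $U_b+W_2$.

### 4.2 SST construction

Suppose that $\gamma_0,\dots,\gamma_\ell$ is a halting run, in which $\gamma_{i+1}$ is the $b_i$-successor of $\gamma_i$. Put $b_\ell=0$ and $\gamma_{\ell+1}=\gamma_\ell$, which agrees with the transitions from $p_f$.

The state of the transducer records the current location of $E$, the types and formats of the stored blocks, and one of the four phases below. This is enough to detect a letter that is not allowed by the definition of $\mathrm{dom}(f)$. Such a letter leads to a rejecting sink, where nothing is stored. In all phases, $h$ variables count the padding letters, and the letter $z$ increments a variable $Y$.

**Start phase.** This phase lasts until the sixth $\#$ has been read. The open block is $0$-lean, closed blocks are long, and $y_+=y_-=Y$. The transducer then enters the plan phase with index $0$.

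**Plan phase.** The state holds an index $i\le\ell$ such that the current configuration is $\gamma_i$. The open block is $b_i$-lean, closed blocks are long, and $y_+=y_-=Y$. A move is processed as follows.

- If its bit is $b_i$ and it is not a challenge, the block is made long and the index becomes $\min(i+1,\ell)$.
- If its bit is $b_i$ and it is a challenge, the block is made long. The two challenged counters are equal, because $\gamma_{i+1}$ is faithful. Their common value is a known constant, which is added to $Y$. The index becomes $0$.
- If its bit is $1-b_i$, the block is made short and the transducer enters the transfer phase. The effect of this move on the counters and accounts is recorded in the state, as described next.

**Transfer phase.** The open block is full, and every newly closed block is made short. The state holds the vector $c$ and two natural numbers $o_+,o_-$ such that $y_\pm=Y+o_\pm$. Moves update $c$, $o_+$ and $o_-$ in the state.

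The phase ends as soon as all six stored closed blocks are short. This takes at most six moves, so only finitely many states are needed. The transition that ends the phase writes the updated values of $c_0,c_1,c_2,o_+,o_-$ into five variables $C_0,C_1,C_2,Y_+,Y_-$.

**Free phase.** The open block is full, closed blocks are short, $c_i=C_i$, and $y_\pm=Y+Y_\pm$. A move with increment $\eta$ that is not a challenge adds $\eta_i$ to each $C_i$. A challenge $(i,j)$ with increment $\eta$ performs
$$Y_+:=Y_++C_i+\eta_i,\qquad Y_-:=Y_-+C_j+\eta_j,\qquad C_0,C_1,C_2:=0 .$$
This update is copyless because $i\neq j$.

**Output.** In every phase, the answer to an allowed query is a sum of distinct variables and a constant known from the state. On reading the query, the transducer places this sum in one variable and enters its only accepting state, which outputs that variable. Any further letter leads to the sink. Each transition preserves the invariants stated above, so the transducer computes $f$.

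### 4.3 Number of variables

Apart from the $h$ padding variables, the phases use at most the following numbers of variables.

| Phase | Open block | Closed blocks | Accounts and counters | Total |
|---|---|---|---|---|
| start, plan | $\nu+3$ | $6(\nu+2)$ | $1$ | $7\nu+16$ |
| transfer | $\nu+4$ | $5(\nu+2)+(\nu+1)$ | $1$ | $7\nu+16$ |
| free | $\nu+4$ | $6(\nu+1)$ | $6$ | $7\nu+16$ |

The second row uses the fact that the most recently closed block is short throughout the transfer phase. Hence $k$ variables suffice.

To define $T_E$, we omit the plan phase. After the sixth $\#$, the transducer enters the transfer phase with $c=\mathbf0$ and $o_+=o_-=0$. This construction does not refer to a halting run, and it is effective. The transfer phase now begins with six long blocks, so it uses $k+1$ variables.

It remains to check 1-boundedness and aperiodicity. This is done in Appendix C, which completes the proof of Lemma 8.

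## 5 From SSTs with $k$ variables to halting runs

This section proves the converse direction.

**Lemma 9.** *Let $T$ be an SST with state set $Q$ and at most $k$ variables, which is copyless if $\nu=1$. Suppose that $T(s)$ is defined and has length $f(s)$ for every $s\in\mathrm{dom}(f)$. Then $E$ has a halting run with fewer than $|Q|$ steps.*

We fix such a $T$ and put $N=|Q|!$. We first use growth rates to divide the variables among the topics. We then build an input along which only one variable is ever available for the accounts, and extract a halting run from it.

### 5.1 Growth vectors

**Proposition 10.** *Let $u$ be a string, let $a$ be a letter, and let $q=q_0\cdot ua^N$. Let $L$ be a set of strings $v$ such that $q\cdot v\in Q_f$ and the limit*
$$\mathrm{slope}(v)=\lim_{r\to\infty}\frac{|T(ua^{rN}v)|}{rN}$$
*exists and is finite. Then there is a row vector $g\in\mathbb R_{\ge0}^{\mathcal X}$ such that $g\,\lambda_{q,v}=\mathrm{slope}(v)$ for all $v\in L$.*

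*Proof.* The state $q$ lies on a cycle of $a$-transitions whose length divides $N$. So every string $ua^{rN}$ with $r\ge1$ leads to $q$. Put $g_r=x(ua^{rN})/(rN)$. By (1), the numbers $g_r\lambda_{q,v}$ tend to $\mathrm{slope}(v)$ for every $v\in L$.

Let $\mathcal X'$ be the set of variables $X$ such that $\lambda_{q,v}[X]>0$ for some $v\in L$. All entries are nonnegative, so the sequence $g_r[X]$ is bounded for each $X\in\mathcal X'$. Choose a subsequence along which these finitely many coordinates converge. Let $g$ be the limit on $\mathcal X'$ and $0$ elsewhere. The coordinates outside $\mathcal X'$ contribute to no product $g_r\lambda_{q,v}$ with $v\in L$, so $g$ is as required. ∎

Let $\Lambda$ be the concatenation of the strings $a^N$ for $a\in D$, in a fixed order. A *checkpoint* is a history whose first block is $z^Ne_1^N\cdots e_h^N\Lambda$ and whose other blocks all equal $\Lambda$. The topics of a checkpoint with $n$ blocks are $1,\dots,n$ and $z,e_1,\dots,e_h$. A *continuation* of a history $u$ is a string $v$ such that $uv\in\mathrm{dom}(f)$.

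Consider one of the displayed factors $a^N$ of a checkpoint $u$, and write $u=u'a^Ns$. Lengthening this factor does not change the set of continuations of $u'a^N$. For each continuation, every additional letter $a$ increases the value of $f$ by a fixed amount:

- If $a\in D$ and the factor lies in block $i$, the amount is $\varphi(a)$ when the query asks for the form $\varphi$ on block $i$. It is $0$ when the topic is not $i$.
- If $a\in\{z,e_1,\dots,e_h\}$, the amount is $1$ when the topic is $a$, and $0$ otherwise.

Proposition 10 therefore applies to the set of all continuations of $u'a^N$. We fix one resulting vector $g$ for each such prefix $u'a^N$. The *growth vector* of the factor at the checkpoint $u$ is $gM_{q,s}$, where $q=q_0\cdot u'a^N$.

For a block number $i$ and a variable $X$, let $\xi_{u,i,X}$ be the form whose value at $a\in D$ is the $X$-coordinate of the growth vector of the factor $a^N$ of block $i$. For $a\in\{z,e_1,\dots,e_h\}$, let $\xi_{u,a,X}$ be the $X$-coordinate of the growth vector of the factor $a^N$.

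By (1) we have $gM_{q,s}\lambda_{q_u,v}=g\lambda_{q,sv}$. Hence, for every topic $t$ of $u$ and every continuation $v$ of $u$,
$$\sum_{X\in\mathcal X}\lambda_{q_u,v}[X]\;\xi_{u,t,X}=
\begin{cases}
\varphi&\text{if $t$ is a block number and $uv$ asks for $\varphi$ on block $t$,}\\
1&\text{if $t$ is a letter and is the topic of $uv$,}\\
0&\text{if $t$ is not the topic of $uv$.}
\end{cases}\tag{2}$$
If $us$ is a later checkpoint, then (1) also gives
$$\xi_{us,t,Y}=\sum_{X\in\mathcal X}M_{q_u,s}[X,Y]\;\xi_{u,t,X}.\tag{3}$$

### 5.2 Variables serving a topic

A variable $X$ is *useful* at a checkpoint $u$ if $\lambda_{q_u,v}[X]>0$ for some continuation $v$ of $u$. It *serves* the topic $t$ at $u$ if it is useful and $\xi_{u,t,X}\ne0$. Only variables serving $t$ contribute to the sum in (2).

**Proposition 11.** *Let $u$ be a checkpoint with at least seven blocks.*

1. *If $X$ serves $t$ and $\lambda_{q_u,v}[X]>0$ for a continuation $v$, then $t$ is the topic of $uv$. In particular, each variable serves at most one topic.*
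2. *If $Y$ is useful at a later checkpoint $us$, then only variables serving $t$ at $u$ contribute to the sum in (3).*
3. *Each of $z,e_1,\dots,e_h$ is served by at least one variable. The open block is served by at least $\nu+3$ variables. A block of type $\#$ and age at most six is served by at least $\nu+2$ variables.*

*Proof.* For the first item, all terms on the left of (2) are nonnegative, and the term of $X$ is nonzero. So the sum is nonzero and $t$ is the topic of $uv$. Such a continuation exists for every useful variable, which gives uniqueness.

For the second item, choose a continuation $v$ of $us$ with $\lambda_{q_{us},v}[Y]>0$. If $M_{q_u,s}[X,Y]>0$, then $\lambda_{q_u,sv}[X]>0$ by (1), so $X$ is useful at $u$.

For the third item, apply (2) to continuations consisting of a single query. For a letter $t$, some query makes the sum equal to $1$. For a block $t$, the cone of the forms $\xi_{u,t,X}$ with $X$ serving $t$ contains every form that can be queried on that block. The bounds follow from the linear independence of $\Phi$ and of $\Phi_\#$. ∎

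### 5.3 The forced choice

We next show that no way of storing the open block in $\nu+3$ variables is prepared for both bits. This is a statement about cones.

**Lemma 12.** *Let $\varphi_1,\dots,\varphi_{\nu+3}$ be forms whose cone contains $\Phi$. There is a bit $b$ with the following property. Suppose that the cone of the forms*
$$\psi_j=\sum_iA[i,j]\,\varphi_i\qquad(1\le j\le m)$$
*contains $\Phi_b$, where $A$ is a nonnegative matrix. If $\nu=1$, suppose also that every row of $A$ has at most one nonzero entry. Then $m\ge\nu+2$.*

*Proof.* The set $\Phi$ is a basis of the space
$$H=\{\varphi\in\mathbb R^D:\ \varphi(d_1)+\varphi(d_4)=\varphi(d_2)+\varphi(d_3)\},$$
which has dimension $\nu+3$. Hence the $\varphi_i$ also form a basis of $H$. Let $K$ be their cone.

Let $\varphi$ be one of the $\nu+4$ forms $U_0,V_0,U_1,V_1,W_1,\dots,W_\nu$. Every element of $H$ whose support is contained in that of $\varphi$ is a multiple of $\varphi$. So if $\varphi\in K$, then by nonnegativity some $\varphi_i$ is a positive multiple of $\varphi$. This cannot happen for all $\nu+4$ forms. Since $U_0$, $U_1$ and the $W_i$ lie in $K$, there is a bit $b$ such that $V_b\notin K$. We fix this bit.

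Suppose that $m\le\nu+1$. The span of $\Phi_b$ has the basis $V_b,\,U_b+W_1,\dots,U_b+W_\nu$. Therefore $m=\nu+1$, and the $\psi_j$ form a basis of this span. An element of the span that vanishes on every $w_i$ is a multiple of $V_b$. Each $\psi_j$ is a nonzero element of $K$, and $V_b\notin K$. It follows that
$$\text{each $\psi_j$ is positive on at least one letter $w_i$.}\tag{4}$$

*Case $\nu=1$.* The independent forms $U_0,U_1,S$ vanish on $w_1$. They are therefore combinations of those $\varphi_i$ that vanish on $w_1$, and there must be at least three of these. So at most one $\varphi_i$ is positive on $w_1$. By the assumption on $A$, it contributes to at most one of $\psi_1,\psi_2$. This contradicts (4).

*Case $\nu=2$.* The independent forms $U_b+W_1$ and $S+W_1$ vanish on $w_2$, so at least two of the $\psi_j$ vanish on $w_2$. Likewise, at least two vanish on $w_1$. Since $m=3$, some $\psi_j$ vanishes on both letters. This contradicts (4). ∎

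The flow matrices carry this obstruction to later checkpoints.

**Lemma 13.** *Let $u$ be a checkpoint with $n\ge7$ blocks whose open block is served by exactly $\nu+3$ variables. There is a bit $b$ with the following property. At every later checkpoint $us$ in which block $n$ has type $b$ and age at most six, block $n$ is served by at least $\nu+2$ variables.*

*Proof.* By (2), Lemma 12 applies to the forms $\xi_{u,n,X}$ with $X$ serving $n$ at $u$. Let $b$ be the bit it provides. For the $\psi_j$, take the forms $\xi_{us,n,Y}$ with $Y$ serving $n$ at $us$. Their cone contains $\Phi_b$ by (2).

By (3) and Proposition 11(2), these forms have the shape required in Lemma 12, with $A$ a submatrix of $M_{q_u,s}$. If $\nu=1$, then $T$ is copyless, so every row of $A$ has at most one nonzero entry. ∎

### 5.4 Construction of the halting run

A checkpoint with at least seven blocks is *tight* if each block of age $1,\dots,6$ is served by at least $\nu+2$ variables.

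**Lemma 14.** *At a tight checkpoint $u$, the open block is served by exactly $\nu+3$ variables. Moreover, the values of $y_+-y_-$ and $c_0$ at $u$ are determined by the state $q_u$.*

*Proof.* By Proposition 11, distinct topics are served by disjoint sets of variables. The lower bounds for the open block, the six most recent closed blocks, $z$, and the padding letters add up to
$$(\nu+3)+6(\nu+2)+1+h=k .$$
Since $T$ has at most $k$ variables, all these bounds are attained and every variable serves a topic. This proves the first claim. It also shows that exactly one variable $Z$ serves $z$.

Let $v$ be one of $\langle+\rangle$, $\langle-\rangle$ and $\langle\mathsf{clock}\rangle$. Every variable other than $Z$ serves a topic other than $z$. By Proposition 11(1), the vector $\lambda_{q_u,v}$ vanishes outside $Z$. By (2), we have $\lambda_{q_u,v}[Z]=1/\xi_{u,z,Z}$. So $\lambda_{q_u,v}$ is the same vector for all three queries. Subtracting their outputs and using (1), we obtain
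$$y_+-y_-=\mu_{q_u,\langle+\rangle}-\mu_{q_u,\langle-\rangle},\qquad c_0=\mu_{q_u,\langle\mathsf{clock}\rangle}-\mu_{q_u,\langle+\rangle}.$$
The right-hand sides depend only on $q_u$. ∎

*Proof of Lemma 9.* We construct tight checkpoints $u_7,u_8,\dots$, where $u_n$ has $n$ blocks. Let $u_7$ be the unique checkpoint with seven blocks. Its closed blocks have type $\#$, so it is tight by Proposition 11(3).

Suppose $u_n$ has been constructed. By Lemma 14, we can apply Lemma 13 to $u_n$ and obtain a bit $b$. Let $(p,c)$ be the configuration at $u_n$, and let $(p',c')$ be its $b$-successor. If $(p',c')$ is faithful, put $\chi=\mathsf{none}$. Otherwise choose $\chi=(i,j)\in\mathrm{Eq}(p')$ with $c'_i>c'_j$, which is possible because $\mathrm{Eq}(p')$ is symmetric. Define
$$u_{n+1}=u_n\,(p,b,\chi)\,\Lambda .$$
Each closed block of $u_{n+1}$ either has type $\#$ or was closed with the bit given by Lemma 13. Hence $u_{n+1}$ is tight, by Proposition 11(3) and Lemma 13.

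Every challenge in this sequence strictly increases $y_+-y_-$, and no other letter changes this difference. By Lemma 14, the difference takes at most $|Q|$ values on the checkpoints $u_n$. So there are only finitely many challenges.

Let $u_m$ be the checkpoint just after the last challenge, or $u_7$ if there is none. Its configuration is $(p_0,\mathbf0)$, which is faithful. No later move is a challenge, so the configurations at $u_m,u_{m+1},\dots$ form an infinite run of faithful configurations. Along this run, $c_0$ strictly increases at every step taken from a location other than $p_f$. By Lemma 14, $c_0$ takes at most $|Q|$ values. The run therefore reaches $p_f$ in fewer than $|Q|$ steps. ∎

## A Proofs from Section 2

### A.1 Proof of Proposition 3

Regard $\alpha=c_1-c_0$ and $\beta=c_2-c_0$ as integer variables. To add integers $(d,d')$ to $(\alpha,\beta)$, use the increment $(m,m+d,m+d')$ with $m=1+|d|+|d'|$. The assertions $\alpha=0$ and $\beta=0$ are expressed by the sets $\mathrm{Eq}(p)$ of dedicated locations. A finite nondeterministic choice is a sequence of binary choices, and a deterministic step uses the same transition for both bits. So it suffices to give a nondeterministic program made of these operations.

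Following Minsky [19], we encode the counter values $(n_1,n_2)$ by $\alpha=2^{n_1}3^{n_2}$ and $\beta=0$. The program begins by adding $1$ to $\alpha$.

Consider a non-halting instruction of the Minsky machine. The residue $r=\alpha\bmod6$ determines which counters are zero. It therefore determines the next instruction, and the factor $\theta_r\in\{1,2,3,\frac12,\frac13\}$ by which $\alpha$ must be multiplied. The factor $\frac12$ occurs only when $r$ is even, and $\frac13$ only when $3$ divides $r$. So $r\theta_r$ and $6\theta_r$ are integers. The instruction is simulated as follows.

1. Choose $r\in\{0,\dots,5\}$ and add $(-r,\,r\theta_r)$ to $(\alpha,\beta)$.
2. Add $(-6,\,6\theta_r)$ any number of times, then assert $\alpha=0$.
3. Add $(1,-1)$ any number of times, then assert $\beta=0$.
4. Go to the next instruction determined by $r$.

Starting from $(\alpha,0)$ with $\alpha>0$, there is exactly one way to choose $r$ and the numbers of repetitions so that both assertions hold. It takes $r=\alpha\bmod6$ and ends with $(\theta_r\alpha,0)$. Let $p_f$ be the location of the halting instruction. Then a halting run exists iff the Minsky machine halts. ∎

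## B Proofs from Section 3

### B.1 Proof of Corollary 7

Number the input letters and encode the $i$-th letter by $0^i1$. Let $f'$ map the encoding of each $s\in\mathrm{dom}(f)$ to $f(s)$, and every other binary string to the empty output.

Either transducer of Lemma 8 can be adapted to compute $f'$. Its state counts the zeros read since the last $1$, up to the size of the original alphabet. It leaves the variables unchanged on $0$ and performs the encoded transition on $1$. Invalid codes lead to the sink. All states are accepting, and all give the empty output except the former accepting state with count zero. This preserves the number of variables, copylessness and 1-boundedness.

It also preserves aperiodicity. Large powers of a string in $0^+$ lead to the sink. Any other nonempty string can be written $s=t0^j$ with $t$ ending in $1$, and then $s^n=t(0^jt)^{n-1}0^j$. After $t$, the transducer is in the sink or its count is zero. From count zero, the string $0^jt$ either leads to the sink or encodes a string of the original alphabet. In each case $M_{s^n}$ is eventually constant.

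Conversely, take an SST for $f'$ and compose its updates along each codeword. The resulting SST has the same states and variables, is copyless if the given one is, and agrees with $f$ on $\mathrm{dom}(f)$. So Lemma 9 applies to it. ∎

## C Proofs from Section 4

### C.1 1-boundedness

For $\nu=1$, all updates are copyless. For $\nu=2$, the only copy sends $U_b$ to the variables $U_b+W_1$ and $U_b+W_2$ of a short block. These two values are then kept separately until they are discarded or a query is read. A query uses at most one of them. So no variable ever flows twice into the same variable.

### C.2 Aperiodicity

We keep only reachable states. The transition monoid is finite, so it suffices to prove two facts for every state $q$ and nonempty string $s$:

1. the sequence $q\cdot s^n$ is eventually constant;
2. if $q\cdot s=q$, then the sequence $M_{q,s}^n$ is eventually constant.

Both are clear if repeating $s$ from $q$ leads to the sink, where the flow matrices of nonempty strings are zero. This happens in particular when $q$ is the accepting state, or when $s$ contains $\#$ or a query. We assume from now on that the sink is never reached.

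If $s$ contains only plain letters, it fixes $q$. Its flow matrix is diagonal with entries in $\{0,1\}$, and hence idempotent.

Otherwise $s$ contains a move, and $q$ is not in the start phase. Phases only advance, and the transfer phase lasts at most six moves. So the run on $sss\cdots$ eventually stays in the plan phase or in the free phase.

In the free phase, the state is determined by the last six moves. In the plan phase, it is determined by these moves and the index. If $s$ contains a challenge, then the index after each copy of $s$ depends only on $s$. If not, the index increases to $\ell$ and stays there. This proves the first fact.

For the second fact, suppose $q\cdot s=q$ and consider the flow on $s^n$ for $n\ge7$.

- Unused variables flow nowhere, and neither do the variables of the blocks stored at $q$, since these blocks have been discarded.
- The variables $Y,Y_+,Y_-$ and the padding variables, when present, flow only to themselves.
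- If $s$ contains no challenge, each $C_i$ that is present flows only to itself. Otherwise it flows to $Y_+$, to $Y_-$ or nowhere, according to the first challenge in $s$.

None of this depends on $n$, so $M_{q,s}^7=M_{q,s}^8$. ∎
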